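\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dimL}{\dim_{\rm L}}
\newcommand{\dKY}{d^{\rm KY}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}
\title{Exact Lyapunov dimension of H\'enon maps and their networks,\\
and the conjecture on self-excited attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Leonov method gives an exact Lyapunov dimension formula for the H\'enon map
$(x,y)\mapsto(a+by-x^2,x)$ with $0<b<1$.
We replace Leonov's scalar multiplier by a metric built from a Riccati inequality
and obtain exact formulas in arbitrary dimension.
For networks of orientation-preserving H\'enon maps with repulsive coupling of any strength,
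one equilibrium maximizes all partial sums of the Lyapunov exponents.
For a single map we find the exact dimension for all $0<|b|<1$,
which corrects the formula previously stated for $b<0$.
We also settle Kuznetsov's conjecture on the Lyapunov dimension of self-excited attractors.
It holds throughout the dissipative H\'enon family,
and it fails on a $C^1$-open set of diffeomorphisms of the plane.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The Lyapunov dimension \cite{KY} bounds the Hausdorff dimension of a compact invariant set \cite{DO}.
Leonov \cite{L91,L02} estimated it by measuring tangent vectors with a matrix $p(u)S$,
where $p$ is a scalar function and $S$ is constant.
Kuznetsov \cite{K16} related this method to invariance under diffeomorphisms,
gave its discrete-time version, and recovered Leonov's exact formula
for the H\'enon map with $0<b<1$. The same paper states the following conjecture.
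\begin{quote}
(C) In a typical system, every self-excited attractor has smaller Lyapunov dimension
than some equilibrium whose unstable manifold meets the basin of the attractor.
\end{quote}

General state-dependent metrics have also been used \cite{NR,PM}.
They are known to give arbitrarily accurate bounds on the uniform Lyapunov exponents \cite{Bo,KMP,An},
but these existence results give no formula for a particular system.
Good metrics and auxiliary functions can be sought numerically at fixed parameters \cite{Lo,AR,PG}.
Such computations support Eden's conjecture \cite{Ed} that the dimension
is attained at an equilibrium or a periodic orbit.
The closest analytical work is that of Kuznetsov, Leonov and Mokaev \cite{KLM}.
They state a formula for the H\'enon map with $b<0$, and their bound
verifies (C) for attractors known to be excited by the outer equilibrium $O_-$.

We go further in three directions.
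\begin{enumerate}
\item We prove a comparison theorem for second-order linear recurrences (Theorem~\ref{T1}).
It yields the exact Lyapunov dimension of networks of any number of H\'enon maps with $b<0$,
with no smallness or hyperbolicity assumption (Theorem~\ref{T2}).
\item We find the exact dimension of the H\'enon map for both signs of $b$ (Theorem~\ref{T3}).
For $b<0$ it is strictly smaller than the value in \cite{KLM}.
\item We show that every self-excited attractor of a dissipative H\'enon map is excited by $O_-$.
Hence (C) holds in the whole family (Theorem~\ref{T4} and Corollary~\ref{C2}).
In general (C) is false (Proposition~\ref{P1}).
\end{enumerate}

\section{Lyapunov dimension of maps}

Let $\varphi$ be a diffeomorphism of $\R^n$ and let $K=\varphi(K)$ be nonempty and compact.
For a matrix with singular values $\sigma_1\ge\dots\ge\sigma_n$ put
$\omega_0=1$ and $\omega_k=\sigma_1\cdots\sigma_k$.
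For $0<s<1$ put $\omega_{k+s}=\omega_k^{1-s}\omega_{k+1}^s$.
Horn's inequality says that $\omega_d(XY)\le\omega_d(X)\omega_d(Y)$ \cite{HJ}.
As in \cite{K16},
\[
\dimL K=\inf_{t>0}\ \inf\{d\in[0,n]:\ \max_{u\in K}\omega_d(D\varphi^t(u))<1\},
\]
where the infimum of the empty set is $n$.
For $\chi=(\chi_1\ge\dots\ge\chi_n)$ let
$\Sigma_{k+s}=\chi_1+\dots+\chi_k+s\chi_{k+1}$.
The Kaplan--Yorke formula is
\[
\dKY(\chi)=\max\{d\in[0,n]:\ \Sigma_d\ge0\}.
\]
The \emph{exponents} of a matrix are the logarithms of the moduli of its eigenvalues,
in decreasing order. Those of a point $u$ of period $m$ are the exponents of $D\varphi^m(u)$ divided by $m$.

\begin{lemma}\label{L1}
Suppose that for every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{growth}
\max_{u\in K}\omega_k(D\varphi^t(u))\le Ce^{(\Sigma_k+\varepsilon)t},
\qquad t\ge0,\quad k=1,\dots,n.
\end{equation}
Then $\dimL K\le\dKY(\chi)$.
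If $K$ contains a periodic point with exponents $\chi'$, then $\dimL K\ge\dKY(\chi')$.
\end{lemma}
{\bf Proof.}
Inequality \eqref{growth} extends to noninteger orders by the definition of $\omega_d$.
If $d>\dKY(\chi)$, then $\Sigma_d<0$, so $\max_K\omega_d(D\varphi^t)<1$ for large $t$.
Conversely, let $\max_K\omega_d(D\varphi^t)<1$ and let $u\in K$ have period $m$.
Weyl's and Horn's inequalities give $e^{tm\Sigma'_d}\le\omega_d(D\varphi^{tm}(u))<1$.
Since $\Sigma'_d$ is concave in $d$ and $\Sigma'_0=0$, we get $d>\dKY(\chi')$.
$\blacksquare$

\medskip
An equilibrium $O$ satisfies \eqref{growth} with its own exponents $\chi$,
by the spectral radius formula for exterior powers. Thus $\dimL O=\dKY(\chi)$.

\section{A comparison theorem and analytical estimates}

For symmetric matrices, inequalities are meant in the sense of quadratic forms,
and $X[v]=v^*Xv$.

\begin{theorem}\label{T1}
Let $\beta>0$. Let $A$, $A_t$ and $P_t$, $t\in\mathbb Z$, be symmetric $N\times N$ matrices such that
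\begin{equation}\label{ric}
A_t\le A,\qquad P_t>0,\qquad P_{t+1}+\beta P_t^{-1}\le\tfrac12(A_t+A).
\end{equation}
Put
\[
J_t=\begin{pmatrix}A_t&-\beta I\\ I&0\end{pmatrix},\qquad
J=\begin{pmatrix}A&-\beta I\\ I&0\end{pmatrix},
\]
and let $\Sigma_k$ be the partial sums of the exponents of $J$.
For every $\varepsilon>0$ there is $C$, depending only on $A,\beta,\varepsilon$, such that
\[
\omega_k(J_{t-1}\cdots J_0)\le Ce^{(\Sigma_k+\varepsilon)t},\qquad t\ge1,\quad k=1,\dots,2N.
\]
\end{theorem}
{\bf Proof.}
The matrices $J_t$ describe the recurrence $\xi_{t+1}=A_t\xi_t-\beta\xi_{t-1}$.
Replacing $\xi_t$ by $\beta^{-t/2}\xi_t$ and dividing $A,A_t,P_t$ by $\sqrt\beta$,
we may assume that $\beta=1$.

\emph{Bounds on $P_t$.}
By \eqref{ric}, $P_{t+1}+P_t^{-1}\le A$.
For a unit vector $e$ we have $P_t^{-1}[e]\ge1/P_t[e]$.
Summing over $t=1,\dots,T$ gives $2T\le TA[e]+P_1[e]$, so $A\ge2I$.
Write $A=\Lambda+\Lambda^{-1}$ with $\Lambda\ge I$ symmetric.
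The first $N$ exponents of $J$ are those of $\Lambda$, and the others are their negatives.

Put $X_0=A$ and $X_{j+1}=A-X_j^{-1}$.
By induction on $j$, the inequality $P_{t+1}+P_t^{-1}\le A$ gives
$P_t\le X_j$ and $P_t^{-1}\le X_j$ for all $t$.
In an eigenbasis of $A$ the iteration is scalar, and $X_j$ decreases to $\Lambda$. Hence
\begin{equation}\label{Pbounds}
\Lambda^{-1}\le P_t\le\Lambda.
\end{equation}

\emph{The metric.}
Fix $\eta>0$ and set
\[
L=e^\eta\Lambda,\qquad E=L-L^{-1},\qquad W_t=\tfrac12(L+L^{-1}-A_t)\ge0,
\]
\[
M_t=L-P_t,\qquad \widetilde M_t=P_t^{-1}-L^{-1},\qquad G_t=M_t^{-1}-E^{-1}.
\]
By \eqref{Pbounds}, $\widetilde M_t>0$ and $0<L-\Lambda\le M_t\le L-\Lambda^{-1}<E$.
So $G_t$ lies between two positive definite matrices that depend only on $A$ and $\eta$.
Since $A\le L+L^{-1}$, condition \eqref{ric} gives
$P_{t+1}+P_t^{-1}\le L+L^{-1}-W_t$, that is,
\begin{equation}\label{M}
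M_{t+1}\ge\widetilde M_t+W_t .
\end{equation}
Introduce the coordinates $p_t=\xi_t-L^{-1}\xi_{t-1}$ and $q_t=L\xi_{t-1}-\xi_t$.
They satisfy
\begin{equation}\label{pq}
p_{t+1}=Lp_t-2W_t\xi_t,\qquad q_{t+1}=L^{-1}q_t+2W_t\xi_t,\qquad Lp_t+L^{-1}q_t=E\xi_t .
\end{equation}
We use the metric $E^{-1}[p_t]+G_t[q_t]$ and claim that
\begin{equation}\label{key}
E^{-1}[p_{t+1}]+G_{t+1}[q_{t+1}]\le E^{-1}[Lp_t]+G_t[q_t].
\end{equation}

\emph{Proof of \eqref{key}.}
Expanding by \eqref{pq}, we get
\[
E^{-1}[p_{t+1}]-E^{-1}[q_{t+1}]=E^{-1}[Lp_t]-E^{-1}[L^{-1}q_t]-4W_t[\xi_t].
\]
For $X>0$ we have $X^{-1}[v]=\max_\zeta(2v^*\zeta-X[\zeta])$.
Together with \eqref{M} this gives
\[
\begin{aligned}
M_{t+1}^{-1}[q_{t+1}]
&\le\max_\zeta\big(2(L^{-1}q_t)^*\zeta-\widetilde M_t[\zeta]+4\xi_t^*W_t\zeta-W_t[\zeta]\big)\\
&\le\widetilde M_t^{-1}[L^{-1}q_t]+4W_t[\xi_t].
\end{aligned}
\]
Adding the two relations cancels $W_t[\xi_t]$.
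The left side of \eqref{key} is therefore at most
$E^{-1}[Lp_t]+(\widetilde M_t^{-1}-E^{-1})[L^{-1}q_t]$.
Now $\widetilde M_t=L^{-1}M_tP_t^{-1}$, so
$\widetilde M_t^{-1}=P_tM_t^{-1}L=LM_t^{-1}L-L$. Consequently
\[
L^{-1}(\widetilde M_t^{-1}-E^{-1})L^{-1}=M_t^{-1}-L^{-1}-L^{-2}E^{-1}=M_t^{-1}-E^{-1}=G_t,
\]
which proves \eqref{key}.

\emph{Singular values.}
Define $H_t(\xi_t,\xi_{t-1})=(E^{-1/2}p_t,G_t^{1/2}q_t)$.
The norms of $H_t$ and $H_t^{-1}$ are bounded in terms of $A$ and $\eta$.
By \eqref{key},
\[
\|H_{t+1}J_tH_t^{-1}v\|\le\|\diag(L,I)v\|\qquad\text{for all }v\in\R^{2N}.
\]
By the Courant--Fischer theorem, the first $N$ singular values of $H_{t+1}J_tH_t^{-1}$
do not exceed the corresponding ones of $L$.
Horn's inequality then gives
$\omega_k(J_{t-1}\cdots J_0)\le Ce^{(\Sigma_k+k\eta)t}$ for $k\le N$.
The product $J_{t-1}\cdots J_0$ is symplectic, so its singular values come in reciprocal pairs
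and $\omega_{2N-k}=\omega_k$. Also $\Sigma_{2N-k}=\Sigma_k$.
Taking $\eta=\varepsilon/N$ completes the proof.
$\blacksquare$

\medskip
{\bf Remark.}
Riccati recurrences such as the one in \eqref{ric} are classical for orbits
without conjugate points, where they define the Green bundles (see \cite{Ar}).
Here the orbit may have conjugate points.
The Riccati inequality is required only of the average $\frac12(A_t+A)$.

\medskip
Consider now the network
\begin{equation}\label{net}
\varphi(x,y)=(a+by-x^2+Bx,\ x),\qquad x,y,a\in\R^N,\quad b\ne0,
\end{equation}
where $x^2$ is taken componentwise.
We assume that $B$ is symmetric, that $B_{ij}\le0$ for $i\ne j$,
and that the graph with edges $\{i,j\}$, $B_{ij}<0$, is connected.
For $N=2$ and $b=-1$ this includes the coupled H\'enon map of \cite{FKLS}.
With $z=-x$ the orbits satisfy
\begin{equation}\label{z}
z_{t+1}=z_t^2-a+Bz_t+bz_{t-1},
\end{equation}
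and we use $(z_t,z_{t-1})$ as the state.
Let $\mathcal K$ be the set of states whose two-sided orbits are bounded.
It contains every compact invariant set.

\begin{theorem}\label{T2}
Let $b<0$ and $\mathcal K\ne\emptyset$.
Then $\mathcal K$ is compact, and there is an equilibrium $O=(R,R)$
such that $z_t\le R$ componentwise on every orbit in $\mathcal K$.
Let $\chi$ be the exponents of $O$. Then
\[
\lim_{t\to\infty}\frac1t\ln\max_{u\in\mathcal K}\omega_d(D\varphi^t(u))=\Sigma_d
\qquad\text{for all }d\in[0,2N].
\]
Every compact invariant set $K$ satisfies $\dimL K\le\dKY(\chi)$, with equality if $O\in K$.
\end{theorem}
{\bf Proof.}
Put $\beta=-b$. On a bounded orbit, $m=\sup_t\|z_t\|_\infty$ satisfies $m^2\le c(1+m)$,
where $c$ depends only on the parameters. Hence $\mathcal K$ is bounded and closed.

Let $\mathcal S$ be the set of $\zeta\in\R^N$ such that
\begin{equation}\label{sub}
\zeta_i^2-a_i+(B_{ii}-1-\beta)\zeta_i\le\sum_{j\ne i}|B_{ij}|\zeta_j,\qquad i=1,\dots,N.
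\end{equation}
This set is compact by the same estimate.
It contains the vector of componentwise maxima of $z_t$ over $\mathcal K$,
as one sees from \eqref{z} at a point where the $i$th maximum is attained.
Put $R_i=\max_{\zeta\in\mathcal S}\zeta_i$.
The right side of \eqref{sub} is nondecreasing in $\zeta$, so $R\in\mathcal S$.
If the $i$th inequality were strict at $R$, we could increase $R_i$ and stay in $\mathcal S$.
Thus all of them are equalities, $O=(R,R)$ is an equilibrium, and $z_t\le R$ on $\mathcal K$.

Along an orbit in $\mathcal K$ the Jacobian matrix is $J_t$ with $A_t=2\diag(z_t)+B$.
At $O$ it is $J$ with $A=2\diag(R)+B\ge A_t$.
The nonnegative vectors $w_t=R-z_t$ satisfy
\begin{equation}\label{w}
w_{t+1}+\beta w_{t-1}=\tfrac12(A_t+A)w_t .
\end{equation}
If $w_{t,i}=0$, then \eqref{w} forces $w_{t\pm1,i}=0$, and $w_{t,j}=0$ for all neighbors $j$ of $i$.
So either the orbit is $O$, or all $w_{t,i}$ are positive.
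In the second case put
\[
P_t=\diag(w_{t,i}/w_{t-1,i}),\qquad Y_t=\tfrac12(A_t+A)-P_{t+1}-\beta P_t^{-1}.
\]
The matrix $Y_t$ is symmetric, its off-diagonal entries are $B_{ij}$,
and $Y_tw_t=0$ by \eqref{w}. Jacobi's identity gives
\[
Y_t[v]=\sum_{i<j}|B_{ij}|\,w_{t,i}w_{t,j}\Big(\frac{v_i}{w_{t,i}}-\frac{v_j}{w_{t,j}}\Big)^2\ge0 .
\]
Thus \eqref{ric} holds, and Theorem~\ref{T1} applies with a constant independent of the orbit.
The equilibrium $O$ itself also satisfies \eqref{growth}, so \eqref{growth} holds on $\mathcal K$.
Weyl's inequality at $O$ gives the matching lower bound.
Lemma~\ref{L1} completes the proof.
$\blacksquare$

\begin{corollary}\label{C1}
Let $-1<b<0$, and let all $a_i$ equal a number $a>-(1-b)^2/4$.
Let $B$ be the Laplacian of a connected weighted graph, with eigenvalues $\ell_1\ge\dots\ge\ell_N=0$. Put
\[
R=\tfrac12\big(1-b+\sqrt{(1-b)^2+4a}\big),\qquad
\lambda_i=R+\tfrac{\ell_i}2+\sqrt{\big(R+\tfrac{\ell_i}2\big)^2+b}.
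\]
Then
\[
\dimL\mathcal K=\dKY\Big(\ln\lambda_1,\dots,\ln\lambda_N,\
\ln\frac{|b|}{\lambda_N},\dots,\ln\frac{|b|}{\lambda_1}\Big).
\]
\end{corollary}
{\bf Proof.}
The vector $(R,\dots,R)$ is a constant solution of \eqref{z}.
For any constant solution $\zeta$ we have $(B\zeta)_i\ge0$ at its largest component.
So $\zeta_i^2-(1-b)\zeta_i-a\le0$ and $\zeta_i\le R$.
Hence $(R,\dots,R)$ gives the equilibrium $O$ of Theorem~\ref{T2}.
Its multipliers are the roots of $\nu^2-(2R+\ell_i)\nu-b$.
$\blacksquare$

\medskip
{\bf Example.}
For two identical maps with coupling $(Bx)_1=-(Bx)_2=c(x_1-x_2)$, $c>0$, we have $\ell_1=2c$, and
\[
\dimL\mathcal K=
\begin{cases}
2+\dfrac{\ln(\lambda_1\lambda_2)}{\ln(\lambda_2/|b|)}, & |b|\lambda_1<1,\\[3mm]
3+\dfrac{\ln(|b|\lambda_1)}{\ln(\lambda_1/|b|)}, & |b|\lambda_1\ge1 .
\end{cases}
\]
The sign condition on the coupling cannot be dropped.
Fix $c<0$ and let $a\to\infty$. The implicit function theorem gives an equilibrium with
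$z_{1,2}=\pm\sqrt a+\frac{1-b}2-c+o(1)$.
Its matrix $2\diag(z)+B$ has the diagonal entry $2R+|c|+o(1)$,
whereas the norm of this matrix at $(R,R)$ is $2R$.
The second expression above increases with the largest multiplier,
so this equilibrium has the larger dimension.

\medskip
{\bf Example.}
Theorem~\ref{T1} also applies to dissipative coupled standard maps
on the cylinder $\mathbb T^N\times\R^N$:
\[
\theta_{t+1}-\theta_t=\beta(\theta_t-\theta_{t-1})+\sum_m k_m\,m\sin(m^*\theta_t),
\qquad 0<\beta<1,\quad k_m\ge0,
\]
where $m$ runs over a finite subset of $\mathbb Z^N$.
Here $A_t=(1+\beta)I+\sum k_m\cos(m^*\theta_t)mm^*$.
Condition \eqref{ric} holds with $A=(1+\beta)I+\sum k_mmm^*$ and $P_t=I$.
So for all parameters the Lyapunov dimension of the global attractor
equals that of the equilibrium $\theta=0$.

\section{The H\'enon map and its self-excited attractors}

Let $N=1$, $B=0$, $0<|b|<1$ and $a>-(1-b)^2/4$.
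Let $R>r$ be the roots of $z^2-(1-b)z-a$.
The equilibria are $O_-=(R,R)$ and $O_+=(r,r)$; in the notation of \cite{K16},
$R=-x_-$ and $r=-x_+$.
The point $O_-$ is a saddle with multipliers
\[
\lambda=R+\sqrt{R^2+b}>1,\qquad \mu=-b/\lambda .
\]
The point $O_+$ has a multiplier outside the unit circle exactly when $2r<b-1$.
It is then a saddle, and this multiplier is less than $-1$.

\begin{theorem}\label{T3}
For every compact invariant set $K$,
\begin{equation}\label{hen}
\dimL K\le\dimL O_-=1+\frac{\ln\lambda}{\ln\lambda-\ln|b|},
\end{equation}
and equality holds if and only if $O_-\in K$.
\end{theorem}
{\bf Proof.}
Here Leonov's scheme suffices, provided that $S$ diagonalizes the Jacobian matrix at $O_-$.
Put $w=R-z$. In the basis $(\lambda,1)$, $(\mu,1)$ the Jacobian matrix at $z$ is
\[
\begin{pmatrix}\lambda&0\\0&\mu\end{pmatrix}
-\frac{2w}{\lambda-\mu}\begin{pmatrix}\lambda&\mu\\-\lambda&-\mu\end{pmatrix}.
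\]
Rescale the basis so that the off-diagonal entries have equal moduli.
Since $\lambda+\mu=2R$, the sum of squares of the entries becomes
\[
F(w)=\lambda^2+\mu^2-8Rw+4\rho w^2,\qquad \rho=\frac{(\lambda+|\mu|)^2}{(\lambda-\mu)^2}.
\]
The determinant has modulus $|b|$, so $\ln\sigma_1=\Phi(F)$, where
$\Phi(F)=\frac12\ln|b|+\frac12\operatorname{arcosh}\frac F{2|b|}$.
This function is increasing and concave, and $F(0)>2|b|$. Hence
\[
\ln\sigma_1\le\ln\lambda+\Phi'(F(0))\,(4\rho w^2-8Rw).
\]
Put $\delta=R-r=2R-1+b>0$ and $V_t=w_t+bw_{t-1}$.
Then $V_{t+1}-V_t=\delta w_t-w_t^2$, and so
\[
4\rho w_t^2-8Rw_t=-4\Big(\frac{2R}\delta-\rho\Big)w_t^2-\frac{8R}\delta(V_{t+1}-V_t).
\]
We check that $2R/\delta>\rho$. For $b>0$ this is clear, since $\rho=1$.
For $b<0$ we have $\rho=R^2/(R^2+b)$, and the inequality is equivalent to $R(1-b)+2b>0$.
It holds because $R>(1-b)/2$ gives $R(1-b)+2b>(1+b)^2/2$.

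Summing along an orbit in $K$, we find constants $\kappa>0$ and $C$ such that
\[
\ln\|D\varphi^t(u)\|\le t\ln\lambda-\kappa\sum_{\tau=0}^{t-1}w_\tau^2+C,\qquad u\in K.
\]
Since $\omega_2(D\varphi^t)=|b|^t$, Lemma~\ref{L1} gives \eqref{hen}, with equality if $O_-\in K$.
If $O_-\notin K$, then $w_\tau^2+w_{\tau-1}^2$ is bounded away from zero on $K$.
So $\ln\lambda$ can be replaced by a smaller positive number, and the inequality is strict.
$\blacksquare$

\medskip
{\bf Remark.}
For $b>0$ the value in \eqref{hen} is Leonov's \cite{L02,K16}.
The formula in \cite{KLM} has $R+\sqrt{R^2+|b|}$ in place of $\lambda$.
For $b<0$ this number is larger than $\lambda$ and is not a multiplier of $O_-$,
so that formula is an upper bound which is never attained.
For instance, as $a\downarrow-(1-b)^2/4$ the exact dimension tends to $1$, while that bound does not.

\medskip
To deduce (C), we must deal with attractors excited by $O_+$.
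Let $\gamma$ be the Poincar\'e parametrization of the unstable manifold $W^u(O_-)$:
\[
\gamma(s)=\big(Z(s),Z(s/\lambda)\big),\qquad \varphi(\gamma(s))=\gamma(\lambda s),\qquad Z(s)=R-s+O(s^2).
\]
It extends to an injective entire curve in $\mathbb C^2$ which omits $O_+$.
Let $\Gamma=\gamma((0,\infty))$ be the inner branch.
The next lemma is a form of Ushiki's theorem on saddle connections \cite{Us}.
We include a short proof.

\begin{lemma}\label{L2}
If $O_+$ is a saddle, no arc of $\Gamma$ lies in its local stable manifold.
\end{lemma}
{\bf Proof.}
The complex local stable manifold is a closed analytic disc $\mathcal W$
in a bounded open neighborhood $U\not\ni O_-$ of $O_+$ in $\mathbb C^2$.
Suppose that it contains an arc of $\Gamma$.
Let $\Omega$ be the component of $\gamma^{-1}(U)$ containing the parameters of the arc.
By the identity theorem, $\gamma$ maps $\Omega$ biholomorphically onto an open subset of $\mathcal W$.
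Define $f(\gamma(s))=1/s$ for $s\in\Omega$, and $f=0$ on the rest of $\mathcal W$.

If $s_j\in\Omega$ and $\gamma(s_j)$ tends to a point of $\mathcal W\setminus\gamma(\Omega)$,
then $|s_j|\to\infty$, because a finite limit point of $s_j$ would belong to $\Omega$.
So $f$ is continuous, and by Rad\'o's theorem \cite[Ch.~12]{Ru} it is holomorphic.
It is nonconstant and $f(O_+)=0$, so it takes all sufficiently small values.
Thus $\gamma(s)\in U$ for all large $|s|$, contrary to Liouville's theorem.
$\blacksquare$

\begin{theorem}\label{T4}
If $O_+$ is a saddle, then $W^u(O_+)\subset\overline\Gamma$.
\end{theorem}
{\bf Proof.}
The orbit of $\gamma(s)$ is $z_t=Z(\lambda^ts)$.
Put $v_t=z_t-r$ and $\Delta_t=z_t-z_{t-1}$. Then $r<0$ and
\begin{align}
v_{t+1}&=(v_t+2r)v_t+bv_{t-1},\label{v}\\
\Delta_{t+1}&=(z_t+z_{t-1})\Delta_t+b\Delta_{t-1},\label{d1}\\
\Delta_{t+1}&=-b\Delta_t+(z_t-R)(z_t-r).\label{d2}
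\end{align}
On $\Gamma$ we have $r<z_t<R$ and $\Delta_t<0$ for all sufficiently negative $t$.

\smallskip
\emph{Case $b>0$.}
We first show that some orbit on $\Gamma$ has $v_t>0$ for all $t$.
Otherwise, for each $s>0$ there is a first time $n=n(s)$ with $v_n\le0$.
If $v_n<0$, then $n$ is constant near $s$.
If $v_n=0$, then \eqref{v} gives in turn
\[
0<v_{n-1}<-2r,\qquad 0<v_{n+1}=bv_{n-1}<-2r,\qquad v_{n+2}<0 .
\]
So near $s$ the first time is $n$ or $n+2$.
The parity of $n(s)$ is therefore constant on $(0,\infty)$.
This contradicts $n(\lambda s)=n(s)-1$.

Take an orbit on $\Gamma$ with all $v_t>0$.
By \eqref{d1}, $z_t$ decreases as long as $z_t+z_{t-1}\ge0$.
This cannot continue forever, since there is no equilibrium value in $[0,R)$.
So at some time $v_t+v_{t-1}<-2r$.
From then on, \eqref{v} gives $0<v_{\tau+1}<bv_{\tau-1}$ by induction,
and the orbit tends to $O_+$.

Thus some arc of $\Gamma$ meets the local stable manifold of $O_+$,
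and by Lemma~\ref{L2} is not contained in it.
In a Hartman--Grobman chart, the unstable coordinate on this arc
takes all values in a one-sided neighborhood of $0$.
The unstable multiplier is less than $-1$, so the iterates of the arc accumulate
on both halves of the local unstable manifold.
Since $\overline\Gamma$ is invariant, it contains $W^u(O_+)$.

\smallskip
\emph{Case $b<0$.}
We begin with three observations on the orbits on $\Gamma$.

(i) Neither $v_t\le0$ nor $0\le v_t<-2r$ can hold for all large $t$.
In either case the two sides of $v_{t+1}+|b|v_{t-1}=(v_t+2r)v_t$ have opposite signs or vanish.
This forces $v_t=0$ for large $t$, whereas $O_+\notin\Gamma$.

(ii) Every orbit has $v_t<0$ at some time before $z_t$ can reach $R$.
Indeed, by \eqref{d2} the sequence $z_t$ decreases while it stays in $[r,R)$.
If it stayed there forever, it would tend to $r$, contrary to (i).

(iii) Let $\theta(s)$ be the continuous polar angle of $\gamma(s)-O_+$, with $\theta(0)=\pi/4$.
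Define integers $m_t$ by
\[
m_t\pi-\pi/2\le\theta(\lambda^ts)<m_t\pi+\pi/2 .
\]
Then $(-1)^{m_t}v_t\ge0$, and $m_t=0$ for very negative $t$.
The map $\varphi$ preserves orientation and moves the first coordinate to the second place.
Hence its lift to the universal cover of $\R^2\setminus\{O_+\}$ that fixes $O_-$ maps each strip
$k\pi-\pi/2\le\theta<k\pi+\pi/2$ onto $k\pi\le\theta<(k+1)\pi$.
It follows that $m_t$ is nondecreasing.

Suppose that $u_*\in W^u(O_+)\setminus\overline\Gamma$; we may take $u_*\ne O_+$.
Replacing $u_*$ by a backward iterate, we find an open disc $\mathcal D$ centered at $u_*$
which misses $\overline\Gamma$, $O_+$ and the half-plane $\Pi=\{v_t\ge(R-r)/2\}$.
There are two possibilities.

\emph{(a) Some orbit on $\Gamma$ reaches $z_t\ge R$ or tends to $O_-$.}
The convex set $\mathcal C=\{z_t\ge R,\ z_t\ge z_{t-1}\}$ contains $O_-$
and is forward invariant by \eqref{d2}.
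The orbit has a point $\gamma(s)$ in $\mathcal C$ or on a small local stable manifold of $O_-$.
By (ii) and (iii) we can choose this point with $m_t\ge2$ even.
Join it to $O_-$ by a segment in $\mathcal C$ or by a local stable arc, respectively.
This arc and all its forward images lie in $\Pi$.
Together with $\gamma([0,s])$ it forms a loop with winding number $m_t/2\ne0$ about $O_+$.
So the component $U$ of the complement of the loop that contains $O_+$ is bounded.

For $\tau\ge0$ the boundary of $\varphi^\tau(U)$ lies in $\overline\Gamma\cup\Pi$ and misses $\mathcal D$.
For large $\tau$ we have $\varphi^{-\tau}(u_*)\in U$, and therefore $\mathcal D\subset\varphi^\tau(U)$.
This is impossible, because the area of $\varphi^\tau(U)$ tends to zero.

\emph{(b) Every orbit on $\Gamma$ has $z_t<R$ for all $t$, and none tends to $O_-$.}
Then $z_t^2=a+z_{t+1}+|b|z_{t-1}<R^2$, so $\Gamma$ lies in a disc $\mathcal B$ centered at $O_+$.
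If $m_t$ were bounded along an orbit, it would be eventually constant, and even by (i).
Then $r\le z_t<R$ and $\Delta_{t+1}\le|b|\Delta_t$ for large $t$.
So $z_t$ would be eventually monotone, and by (i) it would tend to $R$, which is excluded.
Hence $\theta(s)$ is unbounded above.

The area of $\varphi^{-\tau}(\mathcal D)$ tends to infinity,
so for some $\tau$ this set is not contained in $\mathcal B$.
Go from $O_+$ along $W^u(O_+)$ to $\varphi^{-\tau}(u_*)$,
then inside $\varphi^{-\tau}(\mathcal D)$ to a point outside $\mathcal B$, and then radially to infinity.
This path misses $\Gamma$.
The polar angle is bounded along it, since it leaves $O_+$ along a smooth arc.
Its lifts to the universal cover join radius $0$ to radius $\infty$ within bounded ranges of $\theta$.
The lift of $\Gamma$, on which $\theta$ is unbounded, must cross one of them.
This contradiction completes the proof.
$\blacksquare$

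\medskip
{\bf Remark.}
Step (a) adapts the area argument used by Benedicks and Carleson \cite{BC}.
Step (iii) is the familiar monotonicity of the number of sign changes for twist maps \cite{Ang}.
The heteroclinic web of strongly dissipative H\'enon maps is studied in \cite{LM}.
Theorem~\ref{T4} does not require $|b|$ to be small.

\medskip
By an attractor we mean a compact invariant set that attracts every point of some neighborhood.
Its basin is open. As in (C), we say that an unstable equilibrium \emph{excites} the attractor
if its unstable manifold meets the basin.

\begin{corollary}\label{C2}
Let $0<|b|<1$ and $a>-(1-b)^2/4$.
If an attractor $K$ of the H\'enon map is excited by some saddle equilibrium,
then it is excited by $O_-$, and $\dimL K<\dimL O_-$.
\end{corollary}
{\bf Proof.}
By Theorem~\ref{T4}, an open set that meets $W^u(O_+)$ also meets $\Gamma$.
For small $s<0$ the orbit of $\gamma(s)$ increases above $R$,
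by \eqref{d1} if $b>0$ and by \eqref{d2} if $b<0$.
It therefore tends to infinity. So $O_-$ belongs to no attractor, and Theorem~\ref{T3} applies.
$\blacksquare$

\medskip
Outside the H\'enon family, no assumption of genericity can rescue (C).

\begin{proposition}\label{P1}
There is a nonempty $C^1$-open set of diffeomorphisms of $\R^2$, each of which has
exactly one equilibrium $O$ and a transitive hyperbolic attractor $K$ excited by $O$,
with $\dimL K>\dimL O$.
\end{proposition}
{\bf Proof.}
Let $Q$ be the closed disc of radius $1/4$ centered at $(1,0)$.
Plykin's construction \cite{Pl} gives a smooth orientation-preserving embedding $g:Q\to\operatorname{int}Q$
with a transitive hyperbolic attractor $K_0$ that contains periodic saddles
and attracts all but finitely many points of $Q$.
Fix such a saddle. The Kaplan--Yorke formula for its exponents gives a number $d_0>1$.
Choose $\varepsilon\in(0,1)$ with $1+\log_2(1+\varepsilon)<d_0$.

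Take an odd increasing diffeomorphism $h$ of $\R$ such that
$h'(0)=1+\varepsilon$, $h(x)>x$ on $(0,1)$, and $h(x)=(1+x)/2$ for $x\ge1/2$.
Put $\varphi_0(x,y)=(-h(x),-y/2)$.
Then $\varphi_0(Q)\cap Q=\emptyset$, and $\varphi_0^2$ is a contracting homothety of $Q$.
By the disc theorem \cite{Pa}, there is a diffeomorphism $\psi$ supported in $\operatorname{int}Q$
with $\psi\circ\varphi_0^2=g$ on $Q$. Let $\varphi=\psi\circ\varphi_0$.

Then $\varphi^2=g$ on $Q$, so $K=K_0\cup\varphi(K_0)$ is a transitive hyperbolic attractor.
By Lemma~\ref{L1}, $\dimL K\ge d_0$.
Since $\psi(Q)=Q$ and $\varphi_0(Q)\cap Q=\emptyset$, the only fixed point is the origin $O$,
and $\dimL O=1+\log_2(1+\varepsilon)<d_0$.
The unstable manifold of $O$ follows the $x$-axis until it enters $\operatorname{int}Q$.
It thus contains an arc in $Q$ and meets the basin of $K$.

All these properties persist under uniformly $C^1$-small perturbations.
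Indeed, the hyperbolic attractor is structurally stable,
and the multipliers of the two saddles and compact pieces of $W^u(O)$ vary continuously.
$\blacksquare$

\section{Conclusion}

For the networks \eqref{net} with $b<0$, the difference between the maximal equilibrium
and any other bounded orbit solves the averaged linear equation \eqref{w}.
This positive solution yields a metric that controls the growth of volumes of all dimensions at once.
Eden's conjecture follows for the maximal bounded invariant set of these networks
and of every dissipative real H\'enon map, together with explicit dimension formulas.
Conjecture (C) is true for the dissipative H\'enon family and false as a statement about typical systems.

Two questions are not answered here.
Theorem~\ref{T2} does not cover networks with $N\ge2$ and $b>0$.
For a local attractor of the H\'enon map, Theorem~\ref{T3} gives a strict upper bound but not the exact dimension.

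\end{document}
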